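\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\def\cB{\mathcal{B}}
\def\cT{\mathcal{T}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand\rk{\medskip\noindent{\sc Remark.} }

\begin{document}

\title[Bounded flats in every strength]{Steiner systems of every strength\\ covered by bounded flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $k>t\ge 2$ and a prime power $q\ge k+t-1$, we construct Steiner systems $S(t,k,v)$, for all sufficiently large admissible $v$, in which any $d$ points generate a subsystem on at most $Cq^d$ points. The constant $C$ depends on neither $v$ nor $d$, and no base smaller than $k-t+1$ is possible. Several block sizes may be allowed, so this extends a theorem of Benson and Dukes from pairs to arbitrary strength. As consequences, H\"aggkvist's problem on one-factorizations has a bounded answer for complete hypergraphs of every uniformity, and Steiner systems of every strength can be computed deterministically, one block at a time, in polylogarithmic time.
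\end{abstract}

\maketitle

\section{Introduction}

A \emph{$t$-wise balanced design} $S(t,K,v)$ consists of a set $X$ of $v$ points and a family $\cB$ of \emph{blocks}, with sizes in $K$, such that each $t$-subset of $X$ lies in exactly one block. The integer $t\ge 2$ is the \emph{strength}. For $t=2$ these are the pairwise balanced designs, and for $K=\{k\}$ they are the \emph{Steiner systems} $S(t,k,v)$. Unless stated otherwise, $K$ is a finite nonempty set of integers greater than $t$.

Counting the $t$-sets through a fixed $i$-set gives the necessary conditions
\begin{equation}\label{adm}
g_i(K)\ \Big|\ \binom{v-i}{t-i}\quad (0\le i\le t),\qquad\text{where }\ g_i(K):=\gcd\left\{\binom{\ell-i}{t-i}:\ell\in K\right\}.
\end{equation}
An integer $v\ge t$ satisfying them is called \emph{admissible}. Wilson \cite{W75} proved that they suffice when $t=2$ and $v$ is large. The corresponding result for higher strength is due to Keevash; a second proof was given by Glock, K\"uhn, Lo and Osthus \cite{GKLO}.

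\begin{thm}[Keevash, \cite{K1}]
For fixed $k>t$, an $S(t,k,v)$ exists whenever $v$ is admissible and sufficiently large.
\end{thm}

A set $Y\subseteq X$ is a \emph{flat} if it contains every block that has at least $t$ points in $Y$. Thus a flat with at least $t$ points carries a subdesign. Intersections of flats are flats, so each $S\subseteq X$ lies in a smallest flat $\langle S\rangle$, which it is said to \emph{generate}. The \emph{dimension} of the design is the largest $d$ such that no $d$ points generate $X$.

Finite geometries have very small generated flats. If the blocks are the lines of an affine space over $\F_q$, then $d$ points generate at most $q^{d-1}$ points, however large the space is. The planes of a binary affine space give an $S(3,4,2^n)$ with the same behaviour. It is natural to ask how far this behaviour depends on such special parameters. For $t=2$, the question goes back to Teirlinck's work \cite{T} on triple systems. Dukes and Ling constructed linear spaces with bounded flats \cite{DL09}, and pairwise balanced designs with prescribed block sizes and dimension \cite{DL14}. The closest predecessor of the present paper combines the two properties.

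\begin{thm}[Benson and Dukes, \cite{BD}]\label{thm:BD}
Fix $K$ and $d$. There is a constant $f(d,K)$ such that every large admissible $v$ is the order of an $S(2,K,v)$ in which $|\langle S\rangle|\le f(d,K)$ whenever $|S|=d$.
\end{thm}

The proof starts from a geometry which is already a design, and enlarges its points by Wilson's fundamental construction. For $t\ge 4$, no such family of geometries is known. Indeed, only finitely many Steiner systems with $t\ge4$ were known before \cite{K1}, and the probabilistic existence proofs give no bound on flats. We are not aware of any earlier infinite family with fixed $k>t\ge 4$ in which $t+1$ points always generate a bounded flat.

Our main result provides such designs for every strength, every set of block sizes and every large admissible order.

\begin{thm}\label{thm:main}
Let $t\ge2$, and let $q\ge \max K+t-1$ be a prime power. There is a constant $C=C(t,K,q)$ such that, for all sufficiently large admissible $v$, there is an $S(t,K,v)$ in which
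\[
|\langle S\rangle|\le C\,q^{|S|}\qquad\text{for every set $S$ of points.}
\]
\end{thm}

The restrictions on $K$ cost nothing. An infinite $K$ has a finite subset with the same numbers $g_i(K)$, and if $t\in K$ we may take all $t$-sets as blocks. So the case $t=2$ contains Theorem~\ref{thm:BD}.

The bound is also close to best possible. Let $\rho(t,k)$ be the infimum of those $\rho\ge1$ for which Theorem~\ref{thm:main}, with $K=\{k\}$, holds with some bound $C\rho^{|S|}$ in place of $Cq^{|S|}$.

\begin{thm}\label{thm:rate}
Let $k>t\ge 2$, and let $q$ be the least prime power with $q\ge k+t-1$. Then $k-t+1\le\rho(t,k)\le q$. In particular, $\rho(t,k)\sim k$ as $k\to\infty$ with $t=o(k)$.
\end{thm}

Much of the interest in bounded flats comes from a problem of H\"aggkvist \cite{H}, who asked for one-factorizations in which any two factors form only short cycles. For complete and complete bipartite graphs, a bound independent of the order was found in \cite{DL09}. Theorem~\ref{thm:main} gives the corresponding strengthening of Baranyai's theorem \cite{Ba} in every uniformity.

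\begin{thm}\label{thm:hagg}
For each $r\ge2$ there is a constant $C_r$ with the following property. Whenever $r\mid n$, the complete $r$-uniform hypergraph on $n$ vertices has a one-factorization in which, for every $d\ge1$, each connected component of the union of any $d$ factors has at most $C_r^{\,d}$ vertices.
\end{thm}

Section~\ref{sec:tools} collects the tools, of which the deepest is a partite decomposition theorem of Keevash. We apply it only to structures whose size is bounded independently of $v$. Theorems~\ref{thm:main} and~\ref{thm:rate} are proved in Sections~\ref{sec:proof} and~\ref{sec:rate}. Theorem~\ref{thm:hagg} and further applications are in Section~\ref{sec:apps}.

\section{Partite and integral decompositions}\label{sec:tools}

We identify a $t$-uniform hypergraph, or \emph{$t$-graph}, with its set of edges. The \emph{clique} on a set $B$ is the $t$-graph of all $t$-subsets of $B$.

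Let $U$ be a finite set. A set $X$ is \emph{partitioned over $U$} if it comes with a map $\pi:X\to U$; its \emph{parts} are the sets $X_u=\pi^{-1}(u)$. The \emph{type} of $S\subseteq X$ is the multiset $\pi(S)$, which we also regard as the vector $(|S\cap X_u|)_{u\in U}$. We compare types coordinatewise, and put $\iota!=\prod_u\iota_u!$ for a type $\iota$.

Let $G$ be a $t$-graph on $X$, and let $e\subseteq X$. The \emph{degree vector} $\deg_G(e)$ has one entry for each type $\iota$ of size $t$, namely the number of edges of $G$ that contain $e$ and have type $\iota$. When $G$ is the clique on $B$, we write $\deg_B(e)$.

Now let $H$ be a $t$-graph whose vertex set is partitioned over $U$ into nonempty parts, and let $I(H)$ be the set of types of its edges. An \emph{$H$-decomposition} of $G$ is a partition of $G$ into copies of $H$, each placed by an injection that respects the parts. We say that $G$ is \emph{$H$-divisible} if, for every $e\subseteq X$, the vector $\deg_G(e)$ is an integer combination of vectors $\deg_H(f)$ with $f\subseteq V(H)$ of the same type as $e$.

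\begin{thm}[Keevash, \cite{K2,K3}]\label{thm:K}
For each such $H$ there are $\varepsilon>0$ and $n_0$ with the following property. Let $n\ge n_0$, and let $X$ be partitioned over $U$ into parts with sizes between $n/2$ and $n$. Form $G$ from the $t$-graph of all $t$-subsets of $X$ with type in $I(H)$ by deleting edges, in such a way that each $(t-1)$-set lies in at most $\varepsilon n$ deleted edges. If $G$ is $H$-divisible, then it has an $H$-decomposition.
\end{thm}

\rk
This is the nearly complete case of \cite[Theorem 3.2]{K3}, in the numbering of the arXiv version. That theorem allows any divisible `typical blowup' of $H$. In our situation, each type in $I(H)$ has density $1-O(\varepsilon)$. Moreover, the common neighbourhood of boundedly many $(t-1)$-sets inside a part is either empty because of types, or is all but an $O(\varepsilon)$ fraction of that part. So typicality holds when $\varepsilon$ is small and $n$ is large.

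\medskip
To check divisibility we use signed designs. Take $i$ disjoint pairs $\{x_s,y_s\}$ in a set $Y$. The associated \emph{octahedron} is the function on $i$-subsets of $Y$ which gives the value $(-1)^j$ to a transversal of the pairs containing exactly $j$ of the $y_s$, and the value $0$ to every other set. For $i=0$, it gives the value $1$ to the empty set. We need the following classical fact.

\begin{thm}[Graver and Jurkat, \cite{GJ}]\label{thm:GJ}
Let $|Y|\ge 2i$, and let $N$ be an integer-valued function on the $i$-subsets of $Y$ whose sum over the supersets of each $(i-1)$-set is zero. Then $N$ is an integer combination of octahedra.
\end{thm}

The next lemma is a form of the theorem of Graver and Jurkat \cite{GJ} and Wilson \cite{W73} on integral designs. We include the usual proof, since we must allow several block sizes and control where the blocks lie.

\begin{lemma}\label{lem:int}
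Let $r\ge0$, let $L$ be a finite nonempty set of integers that are at least $r$, and let $A\subseteq Y$ be finite sets with $|A|\ge r+\max L$. Let $J$ be an integer-valued function on the $r$-subsets of $Y$, and put $J(f)=\sum_{e\supseteq f}J(e)$ for $|f|<r$. Suppose that
\[
c_i:=\gcd\left\{\binom{\ell-i}{r-i}:\ell\in L\right\}\quad\text{divides }J(f)\quad\text{whenever }|f|=i\le r.
\]
Then $J$ is an integer combination of indicator functions of $r$-uniform cliques on sets $Q\subseteq Y$ with $|Q|\in L$ and $|Q\setminus A|\le r$.
\end{lemma}

\begin{proof}
Subtracting such cliques preserves the hypothesis. We show, for $i=0,1,\dots,r$ in turn, that they can be subtracted so as to make $J(f)=0$ for all $|f|\le i$. The case $i=r$ is the lemma.

Suppose that $J(f)=0$ for $|f|<i$, and define $N(f)=J(f)/c_i$ on $i$-sets. The sum of $N$ over the supersets of an $(i-1)$-set $f'$ is $(r-i+1)J(f')/c_i=0$. By Theorem~\ref{thm:GJ}, $N$ is an integer combination of octahedra.

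Let $O$ be an octahedron and let $\ell\in L$. Since $|A|\ge\ell+i$, there is an $(\ell-i)$-set $R\subseteq A$ avoiding the $2i$ points of $O$. Let $J'$ be the sum of the cliques on the sets $R\cup f$, with coefficients $O(f)$, where $f$ runs over the transversals of the pairs. These are cliques of the permitted kind. Consider a set $f'$ with $|f'|\le i$. If $f'$ misses one of the pairs, then exchanging the two points of that pair shows that $J'(f')=0$. Otherwise $f'$ is a transversal, and $J'(f')=\binom{\ell-i}{r-i}O(f')$.

A suitable integer combination over $\ell\in L$ therefore equals $c_iO$ on $i$-sets and vanishes on smaller sets. Subtracting these combinations for the octahedra that make up $N$ completes the step.
\end{proof}

\section{Proof for general strength}\label{sec:proof}

As in \cite{DL14,BD}, we replace each point of a large finite geometry by a bounded set. In our construction, however, the geometry supplies no blocks. Its role is to sort the $t$-sets according to the subspace that they span. We cover each class separately, using blocks all of whose $t$-subsets belong to that class. Every subspace then gives a flat.

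The difficulty is to decompose one class. Its codegrees are far from uniform, and some of them are zero. The parts must also be allowed unequal sizes, so that all admissible $v$ are reached. We verify divisibility by a dichotomy. If a set does not yet span the subspace, its degrees can be made multiples of any constant we please. If it does span, then its link is complete, and a single Reed--Solomon codeword through it provides enough room for Lemma~\ref{lem:int}.

The use of Vandermonde vectors to produce blocks goes back to Bush \cite{Bu}, and related algebraic models appear in \cite{K1}. Lemma~\ref{lem:decode} below is an instance of the `local decodability' used there.

Fix $t$, $K$ and $q$ as in Theorem~\ref{thm:main}. All implied constants depend only on these. Put
\[
k=\max K,\qquad D=\prod_{i=0}^{t}\binom{k-i}{t-i},\qquad M=t!\,D.
\]
For $a\le t$, the polynomial $a!\binom{x}{a}$ has integer coefficients, so
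\begin{equation}\label{period}
\binom{x+M}{a}\equiv\binom{x}{a}\pmod D.
\end{equation}
Each $g_i(K)$ divides $D$. Hence admissibility of $v\ge t$ depends only on $v$ modulo $M$.

Let $U$ be a finite vector space over $\F_q$, and let $w\ge k+t$. A \emph{$w$-inflation} of $U$ is a set $X$ partitioned over $U$ such that
\begin{itemize}
\item[(a)] $w\le|X_u|\le w+2M$ for all $u\in U$;
\item[(b)] $M$ divides $|X_u|$ for all $u\ne0$; and
\item[(c)] $|X_0|$ is admissible.
\end{itemize}
By (b) and (c), $|X|$ is admissible. Notice also that the parts lying over any subspace of $U$ form a $w$-inflation of that subspace.

\subsection{Ingredients}

Throughout this subsection, $\dim U\le t$ and $X$ is a $w$-inflation of $U$. A set $S\subseteq X$ is \emph{spanning} if $\pi(S)$ spans $U$ linearly, and is \emph{$i$-spanning} if all its $i$-subsets are spanning. Let $G$ be the $t$-graph of all spanning $t$-sets, and let $I$ be the set of their types. A \emph{good block} is a $t$-spanning set with size in $K$. Our aim is to partition $G$ into cliques on good blocks.

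Let $\cT$ be the set of types of good blocks. For a type $\sigma$, let $\Lambda_\sigma\subseteq\Z^I$ be the group generated by the vectors $\deg_B(e)$, where $B$ is a good block and $e\subseteq B$ has type $\sigma$. The vector $\deg_B(e)$ depends only on the types of $B$ and $e$. As every part has at least $k$ points, $I$, $\cT$ and $\Lambda_\sigma$ depend only on $U$, and not on $X$. We write $a(\tau)=\deg_B(\emptyset)$ when $B$ has type $\tau$. Thus the vectors $a(\tau)$ generate $\Lambda_\emptyset$.

For $1\le i\le t$, consider the $q+1$ vectors
\[
(1,x,\dots,x^{i-1})\quad(x\in\F_q),\qquad(0,\dots,0,1)
\]
in $\F_q^i$, listed with repetition when $i=1$. Any $i$ of them form a basis. Since $q+1\ge k+t$, we may fix $k+t$ of them and call them $z^i_1,\dots,z^i_{k+t}$. For $i=0$, let all $z^0_s$ be the zero vector of $\F_q^0$.

\begin{lemma}\label{lem:arc}
Let $0\le i\le t$. Every spanning $i$-set $e$ lies in an $i$-spanning set of size $k+t$ whose type is $\{\phi(z^i_1),\dots,\phi(z^i_{k+t})\}$ for some linear surjection $\phi:\F_q^i\to U$.
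\end{lemma}

\begin{proof}
Let $\phi$ send the basis $z^i_1,\dots,z^i_i$ to the vectors lying under the points of $e$. It is onto because $e$ is spanning, so it maps any $i$ of the $z^i_s$ to a spanning family. Add to $e$ a new point over $\phi(z^i_s)$ for each $s>i$. This is possible because $w\ge k+t$.
\end{proof}

Call a good block, or its type, \emph{standard} if that type is $\{\phi(z^t_s):s\in R\}$ for some linear surjection $\phi:\F_q^t\to U$ and some $k$-subset $R$ of $\{1,\dots,k+t\}$. Write $\mathbf{e}_\iota$ for the unit vector of $\Z^I$ indexed by $\iota$.

\begin{lemma}\label{lem:decode}
If $\iota\in I$ and $\sigma\le\iota$, then $D\mathbf{e}_\iota\in\Lambda_\sigma$. Moreover, the vectors $a(\tau)$ with $\tau$ standard span $\Q^I$.
\end{lemma}

\begin{proof}
Take an edge $f$ of type $\iota$ and a subset $e\subseteq f$ of type $\sigma$. Extend $f$ to a $t$-spanning set $A$ of size $k+t$ by Lemma~\ref{lem:arc}. All $k$-subsets of $A$ are standard good blocks. Apply Lemma~\ref{lem:int} with $r=t$, $L=\{k\}$ and $Y=A$. It expresses $D$ times the indicator function of $f$ as an integer combination of cliques on these blocks. Taking degree vectors at $e$ gives $D\mathbf{e}_\iota\in\Lambda_\sigma$. The case $e=\emptyset$ gives the second assertion.
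\end{proof}

The following is the key step.

\begin{lemma}\label{lem:div}
If $e\subseteq X$ has type $\sigma$, then $\deg_G(e)\in\Lambda_\sigma$.
\end{lemma}

\begin{proof}
We may assume that $i:=|e|\le t$, since otherwise $\deg_G(e)=0$.

{\sc Case 1:} $e$ is not spanning. The entry of $\deg_G(e)$ at $\iota\in I$ is zero unless $\sigma\le\iota$, and then it equals
\[
\prod_{u\in U}\binom{|X_u|-\sigma_u}{\iota_u-\sigma_u}.
\]
As $\iota$ spans $U$ and $\sigma$ does not, some $u$ with $\iota_u\ge1$ lies outside the span of $\pi(e)$. For this $u$ we have $u\neq0$ and $\sigma_u=0$. The corresponding factor $\binom{|X_u|}{\iota_u}$ is a multiple of $D$, by (b) and \eqref{period}. Lemma~\ref{lem:decode} now gives the result.

{\sc Case 2:} $e$ is spanning. Then every $t$-set containing $e$ is an edge of $G$. Put $Y=X\setminus e$, $r=t-i$ and $L=\{\ell-i:\ell\in K\}$, and let $J$ take the value $1$ on every $r$-subset of $Y$. An $s$-subset $f$ of $Y$, with $s\le r$, has
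\[
J(f)=\binom{|X|-i-s}{t-i-s}.
\]
This is divisible by $g_{i+s}(K)$, because $|X|$ is admissible. So $J$ satisfies the divisibility hypothesis of Lemma~\ref{lem:int}.

By Lemma~\ref{lem:arc}, there is a set $A\subseteq Y$ of size $k+t-i\ge r+\max L$ such that $e\cup A$ is $i$-spanning. Lemma~\ref{lem:int} writes $J$ as an integer combination of $r$-uniform cliques on sets $Q$, with coefficients $\lambda_Q$ say, where $|e\cup Q|\in K$ and $|Q\setminus A|\le t-i$. Any $t$ points of $e\cup Q$ include at least $i$ points of $e\cup A$, and are therefore spanning. Thus each $e\cup Q$ is a good block. Adjoining $e$ to each $r$-set and sorting by type, we obtain
\[
\deg_G(e)=\sum_Q\lambda_Q\deg_{e\cup Q}(e)\in\Lambda_\sigma.\qedhere
\]
\end{proof}

We also need to combine good blocks in the proportions in which the types occur in $G$. Let $b\in\Q^I$ be the vector with entries $b_\iota=1/\iota!$.

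\begin{lemma}\label{lem:frac}
There are positive integers $n_\tau$, for $\tau\in\cT$, and a rational $c>0$ such that $\sum_{\tau\in\cT}n_\tau a(\tau)=cb$.
\end{lemma}

\begin{proof}
Any $t$ of the vectors $z^t_s$ form a basis of $\F_q^t$. So, as $\phi$ runs over all linear surjections $\F_q^t\to U$, the images of these $t$ vectors run exactly once through the ordered spanning $t$-tuples of $U$. There are $t!/\iota!$ such tuples of each type $\iota\in I$. Summing $a(\tau)$ over all pairs $(\phi,R)$ that define a standard type $\tau$ therefore gives
\[
\sum_{\tau\text{ standard}}\mu_\tau a(\tau)=\binom{k+t}{k}\binom{k}{t}\,t!\;b,
\]
where every $\mu_\tau$ is positive.

By Lemma~\ref{lem:decode}, the sum of $a(\tau)$ over the nonstandard types in $\cT$ equals some rational combination $\sum\nu_\tau a(\tau)$ over the standard types. Give each nonstandard type the coefficient $1$, and each standard type the coefficient $N\mu_\tau-\nu_\tau$. For a large integer $N$ all coefficients are positive, and the resulting vector is a positive multiple of $b$. It remains to clear denominators.
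\end{proof}

\begin{prop}\label{prop:ing}
There is a constant $w_0=w_0(t,K,q)\ge k+t$ such that, if $w\ge w_0$, $\dim U\le t$ and $X$ is a $w$-inflation of $U$, then $G$ can be partitioned into cliques on good blocks.
\end{prop}

\begin{proof}
It suffices to treat each value of $\dim U$ separately. Let $H$ be the vertex-disjoint union of $n_\tau$ cliques of type $\tau$ for every $\tau\in\cT$, with the $n_\tau$ from Lemma~\ref{lem:frac}. This $t$-graph does not depend on $w$ or $X$. By Lemma~\ref{lem:arc} we have $I(H)=I$. Every part of $H$ is nonempty, with one exception: when $\dim U=t$, the part over $0$ is empty. In that case $X_0$ meets no edge of $G$, and we discard it.

A nonempty set of vertices of $H$ either lies in one of the cliques or has degree vector zero. So, for nonempty $\sigma$, the degree vectors in $H$ of the sets of type $\sigma$ generate exactly $\Lambda_\sigma$. By Lemma~\ref{lem:div}, $G$ satisfies all conditions for $H$-divisibility, except perhaps the one for $e=\emptyset$. That condition asks for an integer multiple of
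\[
h:=\deg_H(\emptyset)=\sum_\tau n_\tau a(\tau)=cb.
\]
We arrange it by removing a few good blocks.

Put $\gamma=\deg_G(\emptyset)$. By (a),
\[
\gamma_\iota=\prod_u\binom{|X_u|}{\iota_u}=\frac{w^t}{\iota!}+O(w^{t-1}).
\]
With $s=\lfloor w^t/c\rfloor$, the vector $\gamma-sh$ thus has entries $O(w^{t-1})$. It belongs to $\Lambda_\emptyset$ by Lemma~\ref{lem:div}. Expand it in a fixed basis of $\Lambda_\emptyset$, and express each basis vector in a fixed way in terms of the $a(\tau)$. This gives
\[
\gamma-sh=\sum_\tau\xi_\tau a(\tau),\qquad \xi_\tau\in\Z,\quad \xi_\tau=O(w^{t-1}).
\]
Let $s'=\max_\tau|\xi_\tau|$ and $m_\tau=\xi_\tau+s'n_\tau$. Then $0\le m_\tau=O(w^{t-1})$, and
\begin{equation}\label{fix}
\gamma-\sum_\tau m_\tau a(\tau)=(s-s')h.
\end{equation}

We now choose $m_\tau$ good blocks of each type $\tau$, one at a time. Call a $(t-1)$-set \emph{crowded} if it lies in at least $\sqrt w$ blocks already chosen. We require each new block to contain no crowded set, and to share no $t$-set with an earlier block. At any stage there are $O(w^{t-1})$ covered $t$-sets and $O(w^{t-3/2})$ crowded sets. Since $|X|=O(w)$, these rule out $O(w^{\ell-1/2})$ sets of size $\ell$, for each $\ell\in K$. On the other hand, there are $\Omega(w^\ell)$ good blocks of any given type in $\cT$ of size $\ell$. So the choice is always possible when $w$ is large.

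Let $G'$ be obtained by removing the cliques on the chosen blocks from $G$. Each $(t-1)$-set lies in at most $k(\sqrt w+1)$ removed edges. Removing a good block keeps the degree vector of a set of type $\sigma$ inside $\Lambda_\sigma$. Together with \eqref{fix}, this shows that $G'$ is $H$-divisible. For large $w$, Theorem~\ref{thm:K} applies with $n=w+2M$ and gives an $H$-decomposition of $G'$. Split each copy of $H$ into its cliques, and restore the removed ones. The result is the required partition of $G$.
\end{proof}

\subsection{Assembly}

We now place these ingredients on the subspaces of one large vector space.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Increase $w_0$, if necessary, so that $M\mid w_0$. Let $v\ge w_0$ be admissible, choose $n\ge0$ with
\[
w_0q^n\le v<w_0q^{n+1},
\]
and put $V=\F_q^n$. Write $v=Mm+z$ with $0\le z<M$, and let $\mu=\lfloor m/q^n\rfloor$. Choose integers $m_u\in\{\mu,\mu+1\}$, for $u\in V$, with sum $m$. Partition a $v$-set $X$ over $V$ so that
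\[
|X_0|=Mm_0+z\qquad\text{and}\qquad|X_u|=Mm_u\quad(u\ne0).
\]
Then $w:=M\mu$ satisfies $w_0\le w<qw_0$. Also $|X_0|\equiv v\pmod M$, so $X$ is a $w$-inflation of $V$.

For a subspace $U\le V$, write $X(U)=\bigcup_{u\in U}X_u$. Whenever $\dim U\le t$, apply Proposition~\ref{prop:ing} to $X(U)$. This gives a family $\cB_U$ of subsets of $X(U)$, with sizes in $K$, which covers each $t$-set $e$ such that $\pi(e)$ spans $U$ exactly once, and covers no other $t$-set. Every $t$-subset of $X$ spans exactly one subspace, and its dimension is at most $t$. Hence the union of the families $\cB_U$ is an $S(t,K,v)$.

We claim that $X(W)$ is a flat for every subspace $W\le V$. Suppose that a block $B\in\cB_U$ has $t$ points in $X(W)$. These points span $U$, so $U\le W$, and therefore $B\subseteq X(U)\subseteq X(W)$. This proves the claim.

Finally, let $S\subseteq X$, and let $W$ be the span of $\pi(S)$. Then
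\[
|\langle S\rangle|\le|X(W)|\le(qw_0+2M)\,q^{|S|}.\qedhere
\]
\end{proof}

\section{The rate of growth}\label{sec:rate}

The lower bound comes from the familiar count of the lines joining a subdesign to an outside point, carried out in a derived design.

\begin{lemma}\label{lem:lower}
In any $S(t,k,v)$ with $k>t$, and for any $d\ge t-1$, some set of at most $d$ points generates a flat with at least $\min\{v,(k-t+1)^{d-t+1}\}$ points.
\end{lemma}

\begin{proof}
Let $Y\ne X$ be a flat with at least $t-1$ points. Choose $x\notin Y$ and a $(t-2)$-set $T\subseteq Y$. For each $y\in Y\setminus T$, consider the block through $T\cup\{x,y\}$. It is not contained in $Y$, so it meets $Y$ exactly in $T\cup\{y\}$. These blocks are therefore distinct, and any two meet exactly in $T\cup\{x\}$. All of them lie in $Y'=\langle Y\cup\{x\}\rangle$, whence
\[
|Y'|-(t-2)\ge(k-t+1)\big(|Y|-(t-2)\big).
\]
Start from any $t-1$ points, which form a flat. Apply this inequality $d-t+1$ times, stopping early if $X$ is reached.
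\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The upper bound is Theorem~\ref{thm:main}. Conversely, suppose that a bound $C\rho^{|S|}$ holds in systems of arbitrarily large order. Lemma~\ref{lem:lower} gives $(k-t+1)^{d-t+1}\le C\rho^d$ for all $d\ge t-1$, so $\rho\ge k-t+1$. The last assertion follows from the prime number theorem.
\end{proof}

The same two results determine the largest possible dimension up to a constant factor, and that factor tends to $1$ as $k\to\infty$ with $t$ fixed.

\begin{cor}
Let $k>t\ge2$, and let $q\ge k+t-1$ be a prime power. For large admissible $v$, the maximum dimension of an $S(t,k,v)$ lies between $\log_q v-O(1)$ and $\log_{k-t+1}v+t$.
\end{cor}

\begin{proof}
In the design of Theorem~\ref{thm:main}, no $d$ points generate $X$ when $Cq^d<v$. By Lemma~\ref{lem:lower}, every $S(t,k,v)$ is generated by at most $\lceil\log_{k-t+1}v\rceil+t-1$ points.
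\end{proof}

Some values of the bounds in Theorem~\ref{thm:rate} are listed below.

\begin{center}
\begin{tabular}{lcccccc}
\hline
$(t,k)$ & $(3,4)$ & $(3,6)$ & $(4,5)$ & $(5,8)$ & $(6,12)$ & $(6,100)$\\
\hline
lower bound on $\rho(t,k)$ & 2 & 4 & 2 & 4 & 7 & 95\\
upper bound on $\rho(t,k)$ & 7 & 8 & 8 & 13 & 17 & 107\\
\hline
\end{tabular}
\end{center}

\section{Discussion and Applications}\label{sec:apps}

Any structure that can be assembled on the blocks of a $t$-wise balanced design inherits its flats. To use this, we note that Theorem~\ref{thm:main} has the following consequence, in which divisibility no longer appears.

\begin{cor}\label{cor:closed}
Let $K^*$ be any set of integers greater than $t$. There is a constant $C$ such that, for every $v\in K^*$, there is an $S(t,K^*,v)$ with $|\langle S\rangle|\le C^{|S|}$ for all $S$.
\end{cor}

\begin{proof}
Choose a finite $K\subseteq K^*$ with $g_i(K)=g_i(K^*)$ for all $i$. Every $v\in K^*$ is then admissible for $K$. Use Theorem~\ref{thm:main} when $v$ is large, and a single block otherwise.
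\end{proof}

For example, fix a $t$-graph $F$ and an index $\lambda$. Let $K^*$ be the set of orders $v>t$ for which the $\lambda$-fold complete $t$-graph decomposes into copies of $F$. By \cite{GKLO}, this set contains all large orders that satisfy the natural divisibility conditions. Placing such a decomposition on each block shows that, for every $v\in K^*$, there is one in which any $d$ points lie in a subdesign on at most $C^d$ points. This includes $t$-$(v,k,\lambda)$ designs of every index.

Next we turn to one-factorizations, that is, partitions of the edges into perfect matchings. Baranyai's theorem \cite{Ba} states that the complete $r$-graph on $n$ vertices has one whenever $r\mid n$.

\begin{proof}[Proof of Theorem~\ref{thm:hagg}]
The case $n=r$ is trivial, so let $n\ge2r$. Apply Corollary~\ref{cor:closed} with $t=r$, with $K^*=\{2r-1,3r-1,\dots\}$ and with $v=n-1$. Add a new point $\infty$ to the resulting design $(X,\cB)$.

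For each block $B$, take a one-factorization of the complete $r$-graph on $B\cup\{\infty\}$. Each factor has exactly one edge through $\infty$. So the factors can be labelled $F_{B,T}$, where $T$ runs over the $(r-1)$-subsets of $B$ and $T\cup\{\infty\}\in F_{B,T}$. For each $(r-1)$-subset $T$ of $X$, put
\[
F_T=\bigcup_{B\supseteq T}F_{B,T}.
\]
The blocks through $T$ partition $X\setminus T$, so $F_T$ is a perfect matching of $X\cup\{\infty\}$. An edge $T\cup\{\infty\}$ lies only in $F_T$. An edge inside $X$ lies in just one block, and hence in just one $F_T$. Thus we have a one-factorization.

Now take $d$ factors $F_{T_1},\dots,F_{T_d}$ and a vertex $x$. Let $Y$ be the flat generated by $T_1\cup\dots\cup T_d$, together with $x$ if $x\ne\infty$. Consider the edge of $F_{T_i}$ through a vertex $y\in Y\cup\{\infty\}$. Either it is $T_i\cup\{\infty\}$, or it lies in the block through $T_i\cup\{y\}$, which is contained in $Y$. So the component of $x$ stays inside $Y\cup\{\infty\}$, and has at most $C^{(r-1)d+1}+1$ vertices.
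\end{proof}

Our last application is algorithmic. The method of \cite{K1} gives a randomized algorithm for constructing a design. The construction above uses only finitely many ingredients, and so it can be carried out deterministically and locally.

\begin{cor}
Fix $t$ and $K$. For every large admissible $v$ there is an $S(t,K,v)$ on $\{1,\dots,v\}$ with the following property. A single deterministic algorithm, given $v$ and any $t$ points, finds the block through them using $O(\log v)$ arithmetic operations on integers with $O(\log v)$ bits.
\end{cor}

\begin{proof}
In the proof of Theorem~\ref{thm:main}, number the vectors of $V$ by reading them as base-$q$ expansions. Let the vectors with $m_u=\mu+1$ come first, and let the parts be consecutive intervals. The part containing a point, and its position in that part, can then be found by division.

Identify each subspace $U$ of dimension $j\le t$ with $\F_q^j$ by means of its reduced echelon basis. The problem solved by $\cB_U$ is determined by $j$ and a list of $q^j$ part sizes, each at most $qw_0+2M$. There are only finitely many such problems. Store one solution to each in a table, which does not depend on $v$, and use these solutions as the $\cB_U$.

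Given $t$ points, find their span $U$ by row reduction of a $t\times n$ matrix, where $n=O(\log v)$. List the at most $q^t$ vectors of $U$ with their part sizes, look up the block in the table, and convert its points back to integers.
\end{proof}

The table can be found by exhaustive search, but its existence rests on Theorem~\ref{thm:K}, and it is far too large for practical use. For the same reason, our argument gives no useful value for $C$, and it is not an independent proof of the existence of designs. In particular, it does not improve the bound of $182$ obtained in \cite{BD} for two-coloured cycles in $K_{n,n}$. The conjecture that $6$ suffices for large $n$, discussed in \cite{A,BD}, is not settled here.

It would be interesting to find $\rho(t,k)$ exactly. Our upper bound uses a maximum distance separable code of length $k+t$, whereas the lower bound has the form of Bush's inequality \cite{Bu} for an orthogonal array of index one with $k$ columns. This suggests asking whether $\rho(t,k)$ is governed by the smallest alphabet over which such codes exist.

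\end{document}
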